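# Exact tail asymptotics for the subgap states of a superconductor with weak magnetic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrated density of states $N$ inside the gap of the three-dimensional Bogoliubov–de Gennes operator
$$H=(-\nabla^2-1)\tau_3+\Delta\tau_1+g\,S(x)\cdot\sigma ,$$
where the exchange field $S$ is a Gaussian white noise with an ultraviolet cutoff. Let $\zeta=3g^2/(2\pi\Delta)$ be the pair-breaking parameter. For $\alpha>1$ we prove that
$$\lim_{g\to0}\zeta^{1/3}\log N\Big(\Delta-\tfrac32\alpha\Delta\zeta^{2/3}\Big)=-\frac{3y}{\pi\Delta},\qquad y+\frac2{\sqrt y}=3\alpha,\quad y>1,$$
and that the limit is $0$ for $\alpha<1$. So the Abrikosov–Gor'kov edge $\alpha=1$ is sharp, and the rate jumps there. Farther from the edge we obtain the law predicted by Shytov, Vekhter, Gruzberg and Balatsky, with an explicit constant that comes from the sharp Stein–Tomas inequality. We also determine the excitation gap of an exponentially large sample.

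## 1. Introduction

The subject of this paper is the spectrum, just inside the gap, of the operator
$$H=H_0+g\,S(x)\cdot\sigma,\qquad H_0=(-\nabla^2-1)\tau_3+\Delta\tau_1, \tag{1.1}$$
on $L^2(\mathbb R^3;\mathbb C^2\otimes\mathbb C^2)$. It describes the quasiparticles of an $s$-wave superconductor with magnetic impurities. The Pauli matrices $\tau_i$ act on the particle–hole factor and the $\sigma_i$ on the spin factor. The Fermi momentum and the Fermi energy equal $1$, the order parameter $\Delta>0$ is fixed, and $g$ is small.

The exchange field is $S=\varphi*W$. Here $W=(W_1,W_2,W_3)$ consists of independent white noises, and $\varphi$ is a real Schwartz function with $\hat\varphi(q)=\int e^{-iq\cdot x}\varphi(x)\,dx=1$ for $|q|\le3$. Thus $S$ is white at all momentum transfers that occur near the Fermi surface. The cutoff $\varphi$ does not appear in the results.

For an open cube $\Lambda$, let $n_\Lambda(E)$ be the largest dimension of a subspace of $C_c^\infty(\Lambda;\mathbb C^4)$ whose nonzero elements satisfy $\|H\psi\|<E\|\psi\|$. This count is superadditive, so the limit
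$$N(E)=\lim_{|\Lambda|\to\infty}\frac{\mathbb E\,n_\Lambda(E)}{|\Lambda|}=\sup_\Lambda\frac{\mathbb E\,n_\Lambda(E)}{|\Lambda|} \tag{1.2}$$
exists. It is the number of states per unit volume with energy in $(-E,E)$.

Abrikosov and Gor'kov [1] treated (1.1) in the self-consistent Born approximation. They found a hard gap with edge $\Delta(1-\zeta^{2/3})^{3/2}$, where $\zeta=1/(\Delta\tau_s)$ and $\tau_s^{-1}=3g^2/(2\pi)$ is the magnetic scattering rate. To leading order the edge is $\Delta-\varepsilon_c$, with
$$\varepsilon_c=\tfrac32\Delta\zeta^{2/3},\qquad \zeta=\frac{3g^2}{2\pi\Delta}. \tag{1.3}$$

Rare fluctuations of $S$ create states below this edge, as Balatsky and Trugman [2] stressed. Lamacraft and Simons [15] computed their density in the diffusive regime, where nonmagnetic scattering dominates. The clean case (1.1) was considered by Shytov, Vekhter, Gruzberg and Balatsky [18]. From a scaling estimate for a long, thin fluctuation they predicted, in dimension three,
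$$-\log N(E)\asymp\tau_s\,\frac{E_{\rm edge}-E}{\Delta}, \tag{1.4}$$
with an undetermined constant. They also conjectured that the best fluctuation is ferromagnetic.

To our knowledge, (1.4) has not been proved. The rigorous results on Lifshitz tails for operators of this block form [13, 14] concern lattice models at fixed disorder and give no constants. For the weakly disordered scalar Anderson model, whose band edge is nondegenerate, see Elgart [9].

We have two goals. The first is to prove (1.4) and to compute its constant. The second is to follow the tail all the way to the Abrikosov–Gor'kov edge, where (1.4) turns out to fail.

### 1.1. Results for the density of states

For $\alpha>1$, let $y(\alpha)$ be the unique root $y>1$ of $y+2y^{-1/2}=3\alpha$.

**Theorem 1.1.** *Let $g\to0$ and $\varepsilon=\varepsilon(g)\to0^+$.*

*(1) If*
$$\liminf_{g\to0}\varepsilon/\varepsilon_c>1, \tag{1.5}$$
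*then*
$$\log N(\Delta-\varepsilon)=-(1+o(1))\,\frac{3}{\pi\Delta}\,\zeta^{-1/3}\,y(\varepsilon/\varepsilon_c). \tag{1.6}$$

*(2) If $\limsup\varepsilon/\varepsilon_c<1$, then $cg^{30}\le N(\Delta-\varepsilon)\le C$ for small $g$.*

Since $y(\alpha)\sim3\alpha$ as $\alpha\to\infty$, we obtain the precise form of (1.4).

**Corollary 1.2.** *If $\varepsilon\to0$ and $\varepsilon/\varepsilon_c\to\infty$, then*
$$\log N(\Delta-\varepsilon)\sim-\frac{4\varepsilon}{\Delta g^2}=-\frac6\pi\,\tau_s\,\frac\varepsilon\Delta .$$

At the other end, $y(\alpha)=1+2\sqrt{\alpha-1}+O(\alpha-1)$ as $\alpha\downarrow1$. So the rate does not vanish at the edge, as (1.4) would have it, but jumps from $0$ to $3/(\pi\Delta\zeta^{1/3})$.

### 1.2. Results for finite samples

Write $\operatorname{gap}(\Lambda)=\inf\{\|H\psi\|/\|\psi\|:0\ne\psi\in C_c^\infty(\Lambda;\mathbb C^4)\}$. Because of the jump, the Abrikosov–Gor'kov gap survives in samples up to a definite exponential size.

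**Theorem 1.3.** *Let $\gamma>0$, and let $\Lambda_g$ be cubes with $\log|\Lambda_g|\sim3\gamma/(\pi\Delta\zeta^{1/3})$. Then, in probability,*
$$\lim_{g\to0}\frac{\Delta-\operatorname{gap}(\Lambda_g)}{\varepsilon_c}=\begin{cases}1,&\gamma\le1,\\[2pt] \frac13\big(\gamma+2\gamma^{-1/2}\big),&\gamma\ge1.\end{cases}$$

### 1.3. Discussion and comment

The constant has the following origin. Put $a=\pi^{-1}\sqrt{\Delta/8}$, so that $3g^2a=2(\varepsilon_c/3)^{3/2}$. Under (1.5), set
$$b=\frac{\varepsilon_c}3\,y(\varepsilon/\varepsilon_c),\qquad G=\frac a{\sqrt b},\qquad I=\frac1{2\pi^2g^2G^2}=\frac{4b}{\Delta g^2}. \tag{1.7}$$
Then $\varepsilon/3<b<\varepsilon$, and $b$ solves the self-consistent Born equation $b+3g^2a/\sqrt b=\varepsilon$. Relation (1.6) says that $\log N\sim-I$.

At bounded distances the averaged Green function is close to $G\,j(x)$, where $j(x)=\sin|x|/|x|$. An added field $h$ can bind a state once $g\|h\|_2$ times the $L^{4/3}\to L^4$ norm of the Green function reaches $1$. By Foschi's sharp Stein–Tomas inequality [10], this norm is $\pi G$ to leading order. The Gaussian cost $\|h\|_2^2/2$ is then $I$.

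Our lower bound uses a field of fixed direction with the radial profile $j^2$, and the upper bound shows that no field does better. So the optimal rate is attained by a ferromagnetic fluctuation, as conjectured in [18], and no elongation is needed. The thin fluctuation of [18] is the Knapp example of restriction theory. It gives the right power because $L^4$ is the Stein–Tomas endpoint in dimension three. Concentrating sequences of this type do not attain the sharp Stein–Tomas constant [8, 11].

The main difficulty is that when $\varepsilon\asymp\varepsilon_c$, the typical noise is as strong as the fluctuation that binds the state. We show that the *random* Green function obeys the same sharp $L^{4/3}\to L^4$ bound as its average (Proposition 4.2). Matrix concentration [3, 4] gives this on any fixed test function. An entropy estimate makes it uniform, and Gaussian isoperimetry then gives the upper bound.

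Several ingredients have precedents.

- Lenzmann and Weth [17] found the Stein–Tomas constant in the asymptotics of the deterministic variational problem.
- Frank, Lieb and Sabin [11] derived a refined Stein–Tomas inequality from Tao's bilinear estimate [19], and Lemma 4.1 is in that spirit.
- Black, Drogin and Hernández [5] combined matrix concentration with restriction estimates in the bulk of the Anderson model.
- Chen [7] used nets of entropy below the large deviation speed, and passed from tails to spatial extremes, for the parabolic Anderson model.
- Galstyan and Raikh [12] gave a physical treatment of the Born edge and the tail for a planar band with a ring of minima.

We do not treat other dimensions, the diffusive regime, the window $\varepsilon/\varepsilon_c\to1$, or a self-consistent order parameter.

In the proofs either (1.5) holds or $\varepsilon=\alpha\varepsilon_c$ with a fixed $\alpha\in(0,1)$. By monotonicity, the latter case suffices for the lower bound in Theorem 1.1(2). We write
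$$\delta=\sqrt\varepsilon,\qquad R=\delta/g,\qquad L=g^{-10}.$$
Thus $cg^{2/3}\le\delta=o(1)$. Under (1.5), $G\asymp1/\delta$ and $I\asymp R^2$, with $\log L\ll R^2\ll g^{-2}$. Positive constants $c,C$ are independent of $g$, and $g$ is always small.

Section 2 reduces the problem to a Gaussian matrix and proves the lower bounds. The resolvent of this matrix is studied on fixed vectors in Section 3 and uniformly in Section 4. The upper bounds are proved in Section 5, and Theorem 1.3 in Section 6. Two auxiliary lemmas, which depend on none of these results, are proved in the Appendix.

## 2. Lower bounds

### 2.1. Reduction to a Gaussian matrix

We first work on the torus $\mathbb T=(\mathbb R/L\mathbb Z)^3$, with $W$ a white noise on $\mathbb T$. For $w=W+h$ with $h\in L^2(\mathbb T;\mathbb R^3)$, put
$$H[w]=H_0+g(\varphi*w)\cdot\sigma,\qquad \operatorname{gap}[w]=\inf_\psi\frac{\|H[w]\psi\|}{\|\psi\|},\qquad p(E)=\mathbb P\{\operatorname{gap}[W]<E\}.$$
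The usual Gaussian bound on each unit cube gives
$$\mathbb P\{\|\varphi*W\|_\infty\ge t\}\le CL^3e^{-ct^2}. \tag{2.1}$$

Define
$$\xi(k)=|k|^2-1,\qquad T(k)=\sqrt{\xi^2+\Delta^2}-\Delta+\varepsilon,\qquad \mathcal K=\{k\in\tfrac{2\pi}L\mathbb Z^3:|\xi(k)|\le\delta^{1/4}\}.$$
Let $A$ be the Fourier multiplier $1_{\mathcal K}T^{-1/2}$. Let $\mathcal H$ be the space of $\mathbb C^2$-valued functions with frequencies in $\mathcal K$; its dimension is at most $CL^3$. By Lemma A.1,
$$\|A\|_{2\to2}\le\delta^{-1},\qquad \|A\|_{2\to4}+\|A\|_{2\to\infty}\le C\delta^{-1/2}. \tag{2.2}$$

On $\mathcal H$ define
$$X(w)=-gA(w\cdot\sigma)A,\qquad X=X(W),\qquad Q=1-X .$$
For a spinor $\psi\in\mathbb C^2$, the vector $\psi^*\sigma\psi\in\mathbb R^3$ has length $|\psi|^2$. Hence
$$|\langle f,X(h)f\rangle|\le g\|h\|_2\|Af\|_4^2,\qquad \|X(h)\|\le C\|h\|_2/R. \tag{2.3}$$
Let $P_\pm$ be the positive and negative spectral projections of $H_0$.

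**Lemma 2.1.** *Fix $c,K>0$ and put $E=\Delta-\varepsilon$. Let $w=W+h$, where $\|\varphi*W\|_\infty\le\log(1/g)$ and $\|h\|_2\le KR$. For small $g$:*

*(a) if $\lambda_{\max}(X(w))\ge1+c$, then $\operatorname{gap}[w]<E$;*

*(b) if $\lambda_{\max}(X(w))\le1-c$, then $P_+(H[w]-E)P_+\ge0$.*

*Proof.* Let $\nu(k)$ be the unit eigenvector of $\xi\tau_3+\Delta\tau_1$ with positive entries. Its eigenvalue is $\sqrt{\xi^2+\Delta^2}$, and $|\nu(k)-\nu_0|\le C|\xi|$ with $\nu_0=(1,1)/\sqrt2$. The multiplier $J=\nu\otimes T^{-1/2}$ maps $L^2(\mathbb T;\mathbb C^2)$ onto the form domain of $P_+H_0$, and $J^*(H_0-E)J=1$.

Write $J=\nu_0\otimes A+B$. On $\mathcal K$ we have $T\ge c\xi^2$, and off $\mathcal K$ we have $T\ge c\delta^{1/2}(1+|k|^2)$. So the symbol of $B$ is at most $C\delta^{-1/4}(1+|k|^2)^{-1/2}$. By the Sobolev inequality, $\|B\|_{2\to2}+\|B\|_{2\to4}\le C\delta^{-1/4}$.

Since $\hat\varphi=1$ on $\mathcal K-\mathcal K$, we have $A(\varphi*w)A=AwA$. Extend $X(w)$ by zero on $\mathcal H^\perp$. Hölder's inequality and (2.2) give
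$$\|J^*(H[w]-E)J-(1-X(w))\|\le Cg\log(1/g)\,\delta^{-5/4}+Cg\|h\|_2\,\delta^{-3/4}=o(1). \tag{2.4}$$
This proves (b).

For (a), let $f\in\mathcal H$ be a unit top eigenvector of $X(w)$, and put $\Psi=Jf$. By (2.4), $\langle\Psi,(H[w]-E)\Psi\rangle\le-c/2$. Moreover,
$$\|(H[w]-E)\Psi\|\le\|T^{1/2}f\|+g\log(1/g)\|\Psi\|_2+Cg\|h\|_2\|\Psi\|_\infty=o(1),$$
because the three terms are $O(\delta^{1/4})$, $O(g\delta^{-1}\log(1/g))$ and $O(\delta^{1/2})$. Hence
$$\|H[w]\Psi\|^2-E^2\|\Psi\|^2=2E\langle\Psi,(H[w]-E)\Psi\rangle+\|(H[w]-E)\Psi\|^2<0.\qquad\square$$

### 2.2. The optimal fluctuation

**Proposition 2.2.** *If $\varepsilon=\alpha\varepsilon_c$ with $\alpha<1$, then $p(\Delta-\varepsilon)\to1$. Under (1.5), $p(\Delta-\varepsilon)\ge e^{-(1+o(1))I}$.*

*Proof.* The first claim follows from (2.1), Lemma 2.1(a) and Proposition 3.1(a) below.

Assume (1.5). For $x\in\mathbb T$ and $s\in\{\uparrow,\downarrow\}$, define $e_{x,s}\in\mathcal H$ by $\langle e_{x,s},f\rangle=(Af)_s(x)$. Then $\|e_{x,s}\|^2\le CG$. By Proposition 3.1(b), $Q\ge c$ with probability tending to one. On this event put
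$$f=Q^{-1}e_{0,\uparrow},\qquad \psi=Af,$$
so that $\psi_s(x)=\langle e_{x,s},Q^{-1}e_{0,\uparrow}\rangle$ and $|\psi|\le CG$. Proposition 3.1(b) and Lemma A.1(a) show that, for each fixed $x$,
$$\psi_\uparrow(x)/G\to j(x),\qquad \psi_\downarrow(x)/G\to0\qquad\text{in probability}. \tag{2.5}$$
In particular, $\langle f,Qf\rangle/G=\psi_\uparrow(0)/G\to1$ in probability.

Fix $\eta>0$ and a ball $D$ centered at $0$. Put $m_D=\int_Dj^4$ and
$$h=-\frac{1+\eta}{gG\,m_D}\,1_D\,j^2\,(0,0,1).$$
By (2.5), Fubini's theorem and bounded convergence,
$$\frac{\langle f,X(h)f\rangle}G=\frac{1+\eta}{G^2m_D}\int_Dj^2\big(|\psi_\uparrow|^2-|\psi_\downarrow|^2\big)\,dx\to1+\eta$$
in probability. So, with probability tending to one,
$$\langle f,(X(W+h)-1)f\rangle\ge\eta G/2\ge c\eta\|f\|^2 .$$
Since $\|h\|_2\le KR$ for a constant $K$, Lemma 2.1(a) shows that $\mathbb P\{\operatorname{gap}[W+h]<\Delta-\varepsilon\}\to1$.

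By Chebyshev's inequality, $\langle W,h\rangle\le2\|h\|_2$ with probability at least $3/4$. The Cameron–Martin formula therefore gives
$$p(\Delta-\varepsilon)\ge\tfrac12\exp\{-\tfrac12\|h\|_2^2-2\|h\|_2\},\qquad \tfrac12\|h\|_2^2=(1+\eta)^2\frac{\pi^2}{m_D}\,I .$$
Finally, $\int_{\mathbb R^3}j^4=4\pi\int_0^\infty r^{-2}\sin^4r\,dr=\pi^2$. Let $D\uparrow\mathbb R^3$ and $\eta\downarrow0$. $\square$

By (1.2) and Lemma A.2(b),
$$N(E)\ge L^{-3}\big(c\,p(E-C/L)-2\omega\big),\qquad \omega=e^{-c/g^2}.$$
Since $1/L=o(\varepsilon)$, a shift of $\varepsilon$ by $C/L$ changes $I$ only by a factor $1+o(1)$. Also $\log L\ll I\ll g^{-2}$. So Proposition 2.2 gives the lower bounds in both parts of Theorem 1.1.

## 3. Resolvent asymptotics

This section justifies the self-consistent Born approximation on fixed vectors, with a failure probability that is exponentially small in $R^2$.

**Proposition 3.1.** *(a) If $\varepsilon=\alpha\varepsilon_c$ with $\alpha<1$, then $\mathbb P\{\lambda_{\max}(X)\ge1+c\}\to1$ for some $c>0$.*

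*(b) Assume (1.5). There are $c>0$ and $s_*=\varepsilon-b+o(\varepsilon)$ such that $Z=T/(T-s_*)$ has the following property. For every $\eta>0$ there is $c_\eta>0$ such that, for small $g$ and all deterministic unit vectors $f,f'\in\mathcal H$,*
$$\mathbb P\big\{Q\ge c\ \text{ and }\ |\langle f,(Q^{-1}-Z)f'\rangle|\le\eta\big\}\ge1-e^{-c_\eta R^2}.$$

We use two known results. Let $Y=\sum_ig_iA_i$, where the $A_i$ are self-adjoint $n\times n$ matrices and the $g_i$ are independent standard Gaussians. Let $Y_{\rm free}=\sum_iA_i\otimes s_i$, where the $s_i$ are free semicircular elements. Put
$$\mathsf s(Y)^2=\|\mathbb EY^2\|,\qquad \mathsf v(Y)=\sup_{|t|=1}\Big\|\sum_it_iA_i\Big\|_{\rm HS}.$$
For every self-adjoint $A_0$, Theorem 1.1 of [4] and Lehner's formula [16] (in the form given in [4]) state that
$$\big|\mathbb E\lambda_{\max}(A_0+Y)-\lambda_{\max}(A_0+Y_{\rm free})\big|\le C\sqrt{\mathsf s(Y)\mathsf v(Y)}\,(\log n)^{3/4}, \tag{3.1}$$
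$$\lambda_{\max}(A_0+Y_{\rm free})=\inf_{M>0}\lambda_{\max}\big(A_0+M^{-1}+\mathbb E[YMY]\big). \tag{3.2}$$
We also use the Khintchine bounds $\|Y_{\rm free}\|\le2\mathsf s(Y)$ and $\mathbb E\|Y\|\le C\mathsf s(Y)\sqrt{\log n}$; see [3].

Write $\lambda(A_0)=\lambda_{\max}(A_0+X_{\rm free})$ and $\Phi(M)=\mathbb E[XMX]$. The map $\Phi$ is linear and preserves positivity.

**Lemma 3.2.** *For each $\eta>0$, for small $g$, and uniformly in $A_0$,*
$$\mathbb P\{|\lambda_{\max}(A_0+X)-\lambda(A_0)|>\eta\}\le2e^{-c\eta^2R^2}.$$

*Proof.* Split $X=X_<+X_>$, where $X_<$ contains the Fourier modes of $W$ with $|q|<\delta^{1/2}$. The matrices $\mathbb EX^2$ and $\mathbb EX_<^2$ are Fourier multipliers. The second has symbol $3g^2A(k)^2L^{-3}\sum_{|q|<\delta^{1/2}}A(k+q)^2$, and the first is given by the unrestricted sum. Hence
$$\mathsf s(X_>)^2\le\mathsf s(X)^2\le Cg^2\delta^{-3}\le C,\qquad \mathsf s(X_<)^2\le Cg^2\delta^{-4}\delta^{3/2}\le Cg^{1/3}.$$

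Computing the Hilbert–Schmidt norm in the Fourier basis gives
$$\mathsf v(X_>)^2\le2g^2\sup_{|q|\ge\delta^{1/2}}L^{-3}\sum_kA(k)^2A(k+q)^2 .$$
The function $\xi^2+\delta^2$ changes by at most a bounded factor within a cell of the lattice. After integration over the angle about $q$, the measure $dk$ becomes $\frac\pi{2|q|}\,d\xi(k)\,d\xi(k+q)$. So
$$L^{-3}\sum_kA(k)^2A(k+q)^2\le C\int\frac{dk}{(\xi(k)^2+\delta^2)(\xi(k+q)^2+\delta^2)}\le\frac C{\delta^2|q|},$$
and $\mathsf v(X_>)^2\le Cg^2\delta^{-5/2}\le Cg^{1/3}$.

Apply (3.1) to $X_>$ and the Khintchine bounds to $X_<$. Since $\log n\le C\log(1/g)$, we get $\mathbb E\lambda_{\max}(A_0+X)=\lambda(A_0)+o(1)$, uniformly in $A_0$. By (2.3), $\lambda_{\max}(A_0+X)$ is a $C/R$-Lipschitz function of the noise. Gaussian concentration completes the proof. $\square$

*Proof of Proposition 3.1.* Let $T_{\min}=\min_{\mathcal K}T=(1+o(1))\varepsilon$. For $0\le s<T_{\min}$ put $Z_s=(1-sA^2)^{-1}$. Since $\sum_i\sigma_i^2=3$,
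$$\Phi(Z_s)=F(s)A^2,\qquad F(s)=3g^2L^{-3}\sum_{k\in\mathcal K}\frac1{T(k)-s}.$$
The function $F$ is increasing. By Lemma A.1(a), uniformly for $s\le(1-c)\varepsilon$,
$$F(s)=(1+o(1))F_0(s),\qquad F_0(s)=2(\varepsilon_c/3)^{3/2}(\varepsilon-s)^{-1/2}. \tag{3.3}$$
Define $s_0=0$ and $s_{n+1}=F(s_n)$, as long as $s_n<T_{\min}$.

Suppose that $A_0\ge0$ and $\lambda(A_0)<1$. By (3.2) there is $M>0$ with $A_0+M^{-1}+\Phi(M)<1$. We claim that
$$s_n<T_{\min}\quad\text{and}\quad M\ge Z_{s_n}\qquad\text{for all }n. \tag{3.4}$$
This is clear for $n=0$. If it holds for $n$, then $0<M^{-1}\le1-\Phi(Z_{s_n})=1-s_{n+1}A^2$, which gives it for $n+1$.

*Part (a).* We have $\max_{s<\varepsilon}(s-F_0(s))=\varepsilon-\varepsilon_c\le-c\varepsilon$. Choose $c_1>0$ so small that $F_0((1-c_1)\varepsilon)\ge4\varepsilon$. Using (3.3) for $s\le(1-c_1)\varepsilon$ and monotonicity for larger $s$, we get $F(s)\ge s+c\varepsilon$ on $[0,T_{\min})$. So (3.4) fails, and $\lambda(0)\ge1$.

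For small $c_2>0$ the same argument applies to $X/(1+c_2)$, for which $F$ is replaced by $F/(1+c_2)^2$. Hence $\lambda(0)\ge1+c_2$, and Lemma 3.2 gives (a).

*Part (b).* Put $\bar s=2\varepsilon/3$. Then $F_0(\bar s)=\bar s\,(\varepsilon_c/\varepsilon)^{3/2}$, so $F(\bar s)\le\bar s/(1+c)^2$ for some $c>0$. Taking $M=(1+c)Z_{\bar s}$ in (3.2) gives $\lambda(0)\le1/(1+c)$. By Lemma 3.2, after decreasing $c$, we have $Q\ge c$ outside an event of probability $e^{-cR^2}$.

The sequence $s_n$ increases to a fixed point $s_*\le\bar s$ of $F$. On $[0,\bar s]$ the function $s-F_0(s)$ has derivative at least $1-(\varepsilon_c/\varepsilon)^{3/2}\ge c$, and it vanishes at $\varepsilon-b$. So (3.3) gives $s_*=\varepsilon-b+o(\varepsilon)$. The matrix $Z=Z_{s_*}$ satisfies
$$1\le Z\le3,\qquad Z^{-1}+\Phi(Z)=1 .$$

Fix a unit vector $f$ and a small $\eta>0$. Put $t_+=1/\langle f,Zf\rangle$ and $t_-=(1-\eta)t_+$. We claim that
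$$\lambda(t_+ff^*)\ge1,\qquad \lambda(t_-ff^*)\le1+\frac C{\eta R^2}. \tag{3.5}$$
If the first inequality failed, (3.4) would give $M\ge Z$. Then $t_+ff^*<1-\Phi(M)\le Z^{-1}$, which contradicts $t_+\langle f,Zf\rangle=1$.

For the second, take
$$M=(Z^{-1}-t_-ff^*)^{-1}=Z+\eta^{-1}t_-(Zf)(Zf)^*$$
in (3.2). Then $t_-ff^*+M^{-1}+\Phi(M)=1+\eta^{-1}t_-\Phi((Zf)(Zf)^*)$. For a unit vector $f'$, (2.3) gives
$$\langle f',\Phi((Zf)(Zf)^*)f'\rangle=\mathbb E|\langle f',XZf\rangle|^2\le C/R^2 .$$
This proves (3.5).

By Lemma 3.2, outside an event of probability $e^{-c_\eta R^2}$ we have
$$Q\ge c,\qquad \lambda_{\max}(X+t_-ff^*)\le1+\eta,\qquad \lambda_{\max}(X+t_+ff^*)\ge1-\eta .$$
The second bound gives $t_-ff^*\le Q+\eta\le(1+\eta/c)Q$, that is, $t_-\langle f,Q^{-1}f\rangle\le1+\eta/c$. The third gives a unit vector $f'$ with $t_+|\langle f,f'\rangle|^2\ge(1-\eta/c)\langle f',Qf'\rangle$, so that $t_+\langle f,Q^{-1}f\rangle\ge1-\eta/c$. Therefore $|\langle f,(Q^{-1}-Z)f\rangle|\le C\eta$. Polarization and a change of $\eta$ complete the proof. $\square$

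## 4. A uniform bound for the random resolvent

Proposition 3.1 can be applied simultaneously to $e^{o(R^2)}$ vectors. We now show that this many vectors are enough. Put $\tilde A=\delta^{1/2}A$.

**Lemma 4.1.** *The set $\{\tilde Au:\|u\|_{4/3}\le1\}$ has an $o(1)$-net in $\mathcal H$ of cardinality $e^{o(R^2)}$.*

The proof uses the bilinear restriction theorem. For $x=(x',x_3)$ write
$$\mathcal EF(x)=\int_{\mathbb R^2}e^{i(x'\cdot k'+x_3\sqrt{1-|k'|^2})}F(k')\,dk' .$$
There is $c_0>0$ with the following property. If $F,F'$ are supported in $\{|k'|\le2c_0\}$, in squares of side at most $2\theta$ at distance at least $\theta/2$ from each other, then
$$\|\mathcal EF\cdot\mathcal EF'\|_{L^{9/5}(\mathbb R^3)}\le C\theta^{-2/9}\|F\|_2\|F'\|_2. \tag{4.1}$$
This is Tao's theorem for elliptic surfaces [19, Theorem 1.1 and Section 9], with exponent $9/5>5/3$, after the parabolic rescaling of [20].

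*Proof of Lemma 4.1.* It suffices to treat scalar functions. Put $\theta=\delta^{1/50}$ and $t=(\delta\theta)^{1/2}$. Partition $\mathcal K$ into a bounded number of pieces, each contained in $\{|k'|\le c_0,\ k_3>0\}$ after a rotation. Divide each piece according to a grid of squares $U$ of side $\theta$ in the variable $k'$. Let $\Pi_U$ be the corresponding Fourier projections.

*Step 1: a refined $L^4$ bound.* Let $\|f\|_2\le1$, and suppose that every $\psi_U=\Pi_U\tilde Af$ satisfies $\|\psi_U\|_\infty\le Ct$. We claim that
$$\|\tilde Af\|_4\le C\delta^{1/200}. \tag{4.2}$$
We may consider one piece only. Then $\|\tilde Af\|_4^2=\|\sum_{U,U'}\psi_U\psi_{U'}\|_2$.

Call $U,U'$ adjacent if their closures meet. The frequencies of $\psi_U\psi_{U'}$ lie over $U+U'$, and for adjacent pairs these sets have bounded overlap. So, by (2.2),
$$\Big\|\sum_{\rm adjacent}\psi_U\psi_{U'}\Big\|_2^2\le Ct^2\sum_U\|\psi_U\|_2^2\le Ct^2/\delta=C\theta. \tag{4.3}$$

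For the other pairs we pass to $\mathbb R^3$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[-\frac12,\frac12]^3$ and with $\hat\chi$ supported in the unit ball. Put $\Psi_U(x)=\chi(x/L)\psi_U(x)$. Its Fourier transform consists of disjointly supported bumps of radius $1/L$. Hence
$$\int(\xi^2+\delta^2)|\hat\Psi_U|^2\,dk\le C\langle\psi_U,T\psi_U\rangle\le C\delta .$$

Let $F_s(k')=\hat\Psi_U(k',\sqrt{1-|k'|^2}+s)$. On the support we have $|s|\le C|\xi|$. Therefore
$$\Psi_U=(2\pi)^{-3}\int e^{isx_3}\,\mathcal EF_s\,ds,\qquad \int\|F_s\|_2\,ds\le\Big(\int\frac{ds}{s^2+\delta^2}\Big)^{1/2}(C\delta)^{1/2}\le C .$$
Minkowski's inequality and (4.1) give $\|\psi_U\psi_{U'}\|_{L^{9/5}(\mathbb T)}\le C\theta^{-2/9}$ for non-adjacent $U,U'$. Interpolating with the bound $Ct^2$ in $L^\infty$, we get $\|\psi_U\psi_{U'}\|_2\le C(t/\theta)^{1/5}$.

There are at most $C\theta^{-4}$ pairs. Together with (4.3), this gives
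$$\|\tilde Af\|_4^2\le C\theta^{1/2}+C\theta^{-4}(\delta/\theta)^{1/10}=C\delta^{1/100}+C\delta^{9/500},$$
which proves (4.2).

*Step 2: the net.* Define $d_{U,x}$ by $\langle d_{U,x},f\rangle=t^{-1}(\Pi_U\tilde Af)(x)$. Comparing the sum over $k$ with an integral gives
$$\|d_{U,x}\|_2^2\le C\theta^2/t^2=C\theta/\delta .$$
Let $\mathcal D$ consist of the vectors $\pm d_{U,x}$ and $\pm id_{U,x}$, with $x$ in a grid of spacing about $1/L$. Then $|\mathcal D|\le L^7$.

If $\|f\|_2\le1$, then $\|\nabla\psi_U\|_\infty\le C$, and $1/L\le t$. So it is enough to check the hypothesis of Step 1 on the grid. By homogeneity,
$$\|\tilde Af\|_4\le C\delta^{1/200}\max\Big\{\|f\|_2,\ \max_{d\in\mathcal D}\operatorname{Re}\langle d,f\rangle\Big\}\qquad\text{for all }f.$$
The maximum is the support function of the convex hull of $\mathcal D$ and the unit ball $\mathcal B$. If $\|u\|_{4/3}\le1$, then $\operatorname{Re}\langle\tilde Au,f\rangle\le\|\tilde Af\|_4$. By the separation theorem,
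$$\tilde Au\in C\delta^{1/200}(\mathcal B+\operatorname{conv}\mathcal D).$$

We finish with Maurey's sampling argument. Given a point of $\operatorname{conv}\mathcal D$, draw $m=\lceil C\theta/\delta\rceil$ independent elements of $\mathcal D$ with that point as their mean. Their average has mean square distance at most $1$ from the point. Hence our set is covered by $|\mathcal D|^m$ balls of radius $C\delta^{1/200}$. Finally,
$$\frac{m\log|\mathcal D|}{R^2}\le Cg^2\delta^{-149/50}\log(1/g)\le Cg^{1/75}\log(1/g)\to0.\qquad\square$$

**Proposition 4.2.** *Assume (1.5). For every $\eta>0$, with probability tending to one,*
$$Q\ge c\qquad\text{and}\qquad \|AQ^{-1}A\|_{4/3\to4}\le(1+\eta)\pi G .$$

*Proof.* The set in Lemma 4.1 is bounded, by (2.2). Fix $\eta'>0$. By Proposition 3.1(b) and a union bound, with probability tending to one we have $Q\ge c$ and $\langle f,(Q^{-1}-Z)f\rangle\le C\eta'$ for every $f$ in the net. Both $Q^{-1}$ and $Z$ are then bounded. So, for all $\|u\|_{4/3}\le1$,
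$$\langle u,AQ^{-1}Au\rangle\le\langle u,AZAu\rangle+(C\eta'+o(1))/\delta .$$
Now $AZA=1_{\mathcal K}(T-s_*)^{-1}$, so Lemma A.1(b) bounds the first term on the right by $(\pi+o(1))G$. Since $G\asymp1/\delta$, it remains to take $\eta'$ small. $\square$

## 5. Tail probability and the upper bounds

**Theorem 5.1.** *Under (1.5), $\log p(\Delta-\varepsilon)=-(1+o(1))I$.*

*Proof.* The lower bound is in Proposition 2.2. Put $E=\Delta-\varepsilon$ and fix $\eta\in(0,1)$. Let $\mathcal A$ be the set of noises $W$ that satisfy $\|\varphi*W\|_\infty\le\log(1/g)$ and the two conclusions of Proposition 4.2. Then $\mathbb P(\mathcal A)\ge1/2$. Put
$$\rho=\frac{1-\eta}{(1+\eta)\pi gG},\qquad\text{so that}\qquad \frac{\rho^2}2=\Big(\frac{1-\eta}{1+\eta}\Big)^2I .$$

Let $W\in\mathcal A$ and $\|h\|_2\le\rho$. We have $\|AQ^{-1/2}\|_{2\to4}^2=\|AQ^{-1}A\|_{4/3\to4}$. So (2.3) gives, for $f\in\mathcal H$,
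$$\langle f,X(h)f\rangle\le g\rho\,\|Af\|_4^2\le(1-\eta)\langle f,Qf\rangle .$$
Therefore $1-X(W+h)\ge\eta Q\ge c\eta$. By Lemma 2.1(b), $P_+(H[W+h]-E)P_+\ge0$.

By the Gaussian isoperimetric inequality [6], the set $\mathcal A+\{h:\|h\|_2\le\rho\}$ has probability at least $1-e^{-\rho^2/2}$. Thus
$$\mathbb P\{P_+(H[W]-E)P_+\ge0\}\ge1-e^{-\rho^2/2}.$$
The matrix $\tau_2$ exchanges $P_+$ and $P_-$, and $\tau_2H[W]\tau_2=-H[-W]$. Since $-W$ has the law of $W$, the event $\{P_-(H[W]+E)P_-\le0\}$ has the same probability.

Suppose that both events occur, and write $\psi_\pm=P_\pm\psi$. Then
$$\|\psi\|\,\|H[W]\psi\|\ge\operatorname{Re}\langle\psi_+-\psi_-,H[W]\psi\rangle=\langle\psi_+,H[W]\psi_+\rangle-\langle\psi_-,H[W]\psi_-\rangle\ge E\|\psi\|^2 .$$
So $p(E)\le2e^{-\rho^2/2}$. Let $\eta\downarrow0$. $\square$

We can now finish the proof of Theorem 1.1. By (1.2) and Lemma A.2(a), for every $\eta\in(0,1)$,
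$$N(E)\le C_\eta\big(p(E+C/L)+\omega\big)^{1-\eta}.$$
This gives the upper bound in part (2). Under (1.5) we have $\omega=e^{-c/g^2}\ll e^{-2I}$, so Theorem 5.1 gives $\log N(\Delta-\varepsilon)\le-(1-\eta+o(1))I$. Letting $\eta\downarrow0$ proves (1.6). $\square$

## 6. The gap of a large sample

We prove Theorem 1.3. Let $\alpha_*$ be the claimed limit, and put $I_c=3/(\pi\Delta\zeta^{1/3})$. Since $I_c\asymp g^{-2/3}$, we have $|\Lambda_g|\,\omega\to0$.

Let $\alpha>\alpha_*$. Then $\alpha>1$ and $y(\alpha)>\gamma$. By Lemma A.2(a) and Theorem 5.1,
$$\mathbb P\{\operatorname{gap}(\Lambda_g)<\Delta-\alpha\varepsilon_c\}\le\exp\{(\gamma-y(\alpha)+o(1))I_c\}+o(1)\to0 .$$

Now let $0<\alpha<\alpha_*$ with $\alpha\ne1$. The cube $\Lambda_g$ contains $m=e^{(\gamma+o(1))I_c}$ disjoint cubes of side $L$. Apply Lemma A.2(b) to each of them, with $E=\Delta-\alpha\varepsilon_c$. The resulting events are independent and have a common probability $\pi_g$.

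By Proposition 2.2, $\pi_g\ge c$ if $\alpha<1$. If $\alpha>1$, then $\pi_g\ge e^{-(y(\alpha)+o(1))I_c}$ and $y(\alpha)<\gamma$. In both cases $m\pi_g\to\infty$. Hence
$$\mathbb P\{\operatorname{gap}(\Lambda_g)\ge\Delta-\alpha\varepsilon_c\}\le e^{-m\pi_g}+m\omega\to0.\qquad\square$$

## Appendix

### A.1. The deterministic Green function

**Lemma A.1.** *Fix $c>0$. The following hold uniformly for $0\le s\le(1-c)\varepsilon$.*

*(a) For each fixed $x\in\mathbb R^3$,*
$$L^{-3}\sum_{k\in\mathcal K}\frac{e^{ik\cdot x}}{T(k)-s}=\frac a{\sqrt{\varepsilon-s}}\,(j(x)+o(1)).$$

*(b) On scalar or $\mathbb C^2$-valued functions on $\mathbb T$,*
$$\|1_{\mathcal K}(T-s)^{-1}\|_{4/3\to4}\le(\pi+o(1))\frac a{\sqrt{\varepsilon-s}} .$$

*Proof.* Put $\kappa^2=2\Delta(\varepsilon-s)$, so that $\kappa\asymp\delta$. On $\mathcal K$,
$$T-s=(1+o(1))\frac{\xi^2+\kappa^2}{2\Delta}.$$
Since $1/L\ll\kappa\ll\delta^{1/4}$, the sum in (a) equals
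$$\frac1{4\pi^2}\int_{\mathbb R}\frac{2\Delta\,d\xi}{\xi^2+\kappa^2}\,(j(x)+o(1))=\frac{\Delta}{2\pi\kappa}\,(j(x)+o(1)).$$
This is (a), because $\Delta/(2\pi\kappa)=a/\sqrt{\varepsilon-s}$.

For a nonnegative operator $P$, the norm $\|P\|_{4/3\to4}$ equals $\sup_{\|u\|_{4/3}\le1}\langle u,Pu\rangle$, and so is monotone in $P$. For (b) it therefore suffices to show that the multiplier $\Gamma=\kappa/(\xi^2+\kappa^2)$ has norm at most $\frac14+o(1)$ on $\mathbb T$. The vector case reduces to the scalar case, since $\|u_\uparrow\|_{4/3}^2+\|u_\downarrow\|_{4/3}^2\le\|u\|_{4/3}^2$.

We first work on $\mathbb R^3$, as in [17]. Foschi's theorem [10, Theorem 1.1], in dual form, states that $\|\hat u\|_{L^2(S^2)}\le2\pi\|u\|_{4/3}$. By scaling and polar coordinates,
$$\langle u,\Gamma u\rangle\le\frac{\|u\|_{4/3}^2}{2\pi}\int_0^\infty\frac{\kappa\,r^{1/2}\,dr}{(r^2-1)^2+\kappa^2}=\Big(\frac14+o(1)\Big)\|u\|_{4/3}^2. \tag{A.1}$$

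The kernel of $\Gamma$ is $\operatorname{Im}e^{i\sqrt{1+i\kappa}\,|x|}/(4\pi|x|)$, which is bounded by $Ce^{-c\kappa|x|}$. The kernel on $\mathbb T$ is its periodization, so the norm $\mathcal N$ on $\mathbb T$ is finite.

Let $\|u\|_{L^{4/3}(\mathbb T)}=1$. By averaging over translates, we can choose a fundamental cube whose boundary layer of width $\sqrt L$ carries at most $CL^{-1/2}$ of $\int|u|^{4/3}$. Write $u=u_1+u_2$, where $u_2$ is the part in this layer. The quadratic forms of $u_1$ on $\mathbb T$ and on $\mathbb R^3$ differ by $o(1)$, since $\kappa\sqrt L\ge g^{-4}$. By (A.1) and the triangle inequality for $\langle u,\Gamma u\rangle^{1/2}$,
$$\mathcal N^{1/2}\le\big(\tfrac14+o(1)\big)^{1/2}+CL^{-3/8}\mathcal N^{1/2}.$$
Hence $\mathcal N\le\frac14+o(1)$. $\square$

### A.2. From the torus to the whole space

**Lemma A.2.** *Let $E\in[\Delta/2,\Delta]$, and put $\omega=e^{-c/g^2}$ with $c$ small.*

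*(a) For every cube $\Lambda$ of side at least $L$ and every $\eta\in(0,1)$,*
$$\mathbb P\{n_\Lambda(E)\ge1\}\le C|\Lambda|\big(p(E+C/L)+\omega\big),\qquad \mathbb E\,n_\Lambda(E)\le C_\eta|\Lambda|\big(p(E+C/L)+\omega\big)^{1-\eta}.$$

*(b) Let $\Lambda_z$ be the cube of side $L$ centered at $z$. There is an event $\mathcal G_z$, determined by the white noise in $\Lambda_z$ and with probability independent of $z$, such that*
$$\mathbb P(\mathcal G_z)\ge\tfrac1{64}\big(p(E-C/L)-\omega\big),\qquad \mathbb P\{\mathcal G_z,\ n_{\Lambda_z}(E)=0\}\le\omega .$$

*Proof.* Periodize the white noise in $\Lambda_z$. Let $S^z$ and $H^z$ be the resulting field and operator on the torus. Let $\Lambda_z'$ be the concentric cube of side $L/2$. On $\Lambda_z'$, the Gaussian field $S-S^z$ and its derivatives have variance $O(L^{-m})$ for every $m$, because $\varphi$ is a Schwartz function. So, outside an event of probability $\omega$,
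$$\sup_{\Lambda'_z}|S-S^z|\le1/L,\qquad m_z:=g\sup_{\Lambda_z'}|S|\le1. \tag{A.2}$$
All moments of $m_z$ are bounded uniformly in $g$.

Choose a smooth partition of unity $\sum_z\chi_z^2=1$, indexed by $z\in\frac L4\mathbb Z^3$, with $\chi_z$ supported in $\Lambda_z'$ and $|\nabla\chi_z|+|\nabla^2\chi_z|\le C/L$. Only the Laplacian contributes to $[H,\chi_z]$. Hence
$$\Theta(\psi):=\Big(\sum_z\|H\chi_z\psi\|^2\Big)^{1/2}\le\|H\psi\|+CL^{-1}\|\psi\|_{H^1}. \tag{A.3}$$

*Part (a).* Put $E'=E+C_0/L$, with $C_0$ to be chosen. Call $z$ good if (A.2) holds and the gap of $H^z$ is at least $E'$. Then $z$ is bad with probability at most $p(E')+\omega$.

For each bad $z$ with $\Lambda_z'\cap\Lambda\neq\emptyset$, require that $\chi_z\psi$, viewed on the torus, have no Fourier modes with $|k|^2\le K(1+m_z)$. Here $K$ is a large constant depending on $\Delta$. This imposes at most $CL^3(1+m_z)^{3/2}$ linear conditions on $\psi\in C_c^\infty(\Lambda;\mathbb C^4)$. Under these conditions, every $z$ satisfies
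$$\|H\chi_z\psi\|\ge(E'-1/L)\|\chi_z\psi\|,\qquad \|\chi_z\psi\|_{H^1}\le C\|H\chi_z\psi\| .$$
For good $z$ this follows from the gap of $H^z$ and from (A.2). For bad $z$ it follows from $\|H\chi_z\psi\|\ge\frac12\|\nabla^2(\chi_z\psi)\|$.

Summing over $z$ gives $\Theta(\psi)\ge(E'-1/L)\|\psi\|$ and $\|\psi\|_{H^1}\le C\Theta(\psi)$. By (A.3),
$$\|H\psi\|\ge(1-C/L)(E'-1/L)\|\psi\|\ge E\|\psi\|$$
if $C_0$ is large enough. Therefore
$$n_\Lambda(E)\le CL^3\sum_{z\ \rm bad}(1+m_z)^{3/2},$$
where the sum runs over at most $C|\Lambda|/L^3$ points. A union bound and Hölder's inequality give (a).

*Part (b).* Let $\mathcal G_z$ be the event that $\|H^z\psi\|<(E-1/L)\|\psi\|$ for some $\psi\in C_c^\infty(\Lambda_z';\mathbb C^4)$. The second bound in (b) follows from (A.2).

By (2.1), with probability at least $p(E-C_1/L)-\omega$ we have $g\|S^z\|_\infty\le1$ and there is a smooth periodic $\psi$ with $\|H^z\psi\|<(E-C_1/L)\|\psi\|$. For this function, $\|\psi\|_{H^1}\le C\|\psi\|$. Apply (A.3) on the torus, where the partition has $64$ members. If $C_1$ is large, one of the $64$ localized functions $\psi'$ satisfies $\|H^z\psi'\|<(E-1/L)\|\psi'\|$. The law of $S^z$ is invariant under translations of the torus, so the first bound in (b) follows. $\square$
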